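\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\GG}{GL_{\infty,\infty}}
\newcommand{\hG}{\widehat{GL}_{\infty,\infty}}
\newcommand{\Gf}{GL_{\mathfrak f,\infty}}
\newcommand{\tG}{\widetilde G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ppart}{(\!(t)\!)}
\newcommand{\ppars}{(\!(s)\!)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diag}{diag}
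\DeclareMathOperator{\Vect}{Vect}

\begin{document}

\title{Gerbal representations and determinant lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Frenkel and Zhu on double loop groups states that the group $\GG$ of automorphisms of $\C\ppart\ppars$ acts gerbally on a category of Clifford modules, and that this action realizes a non-zero third cohomology class, the transgression of the determinant central extension. The original statement needs three corrections, concerning the functors, the coefficients and a sign. We give a short proof of the corrected theorem by linear algebra, and show that each correction is necessary. The determinant extension is described without a base lattice, which makes its symmetries evident, and the non-vanishing follows from a single commutator.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

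The group $GL_\infty$ of continuous automorphisms of $K=\C\ppart$ acts projectively on the fermionic Fock space. The resulting central extension is made of the determinant lines $\det(g\Lambda|\Lambda)$, where $\Lambda\subset K$ is a lattice, and it induces the Kac--Moody extensions of loop groups.

E.~Frenkel and X.~Zhu \cite{FZ} found the analogue of this for double loop groups. Here $GL_\infty$ is replaced by a group $\GG$ of automorphisms of $\KK=K\ppars$, and the Fock space by the category $\cC_\LL$ of Fock modules over the Clifford algebra of a lattice $\LL\subset\KK$. Their main theorem has two parts \cite[Theorems 3.11 and 5.9]{FZ}.\footnote{All references to \cite{FZ}, and all corrections, concern the arXiv text of October 2008. We make no claim about the journal version. We drop the superscript ``ss'' from the names of the categories.} First, $\GG$ acts gerbally on $\cC_\LL$, independently of $\LL$. Second, the class of this action is $[E_3]=d_3[D_2]$, which is non-zero. Here $[D_2]$ is the class of the determinant extension of a group $\Gf$, and $d_3$ is a differential in the spectral sequence of an extension
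\begin{equation}\label{ext}
1\to\Gf\to\tG\to\GG\to1 .
\end{equation}

The proof in \cite{FZ} uses determinantal gerbes and their multiplicativity, a $K_0$-group, the acyclicity of $\tG$, an obstruction theory for ``gerbal pairs'', and a long construction of an action of $\tG$ on the determinant extension. The related 2-group of S.~Arkhipov and K.~Kremnizer \cite{AK} has since been studied by other methods. D.~Osipov and X.~Zhu \cite{OZ} use central extensions by Picard groupoids, and identify a triple commutator with the two-dimensional tame symbol. O.~Braunling, M.~Groechenig and J.~Wolfson \cite{BGW}, following S.~Saito \cite{Sa}, use the delooping of algebraic $K$-theory.

\medskip

Our proof needs none of these tools. We regard a point of the determinant extension over $a\in\Gf$ as an isomorphism from the functor $a$ to the identity functor on a groupoid of lattices. This description involves no base lattice, so $\tG$ acts on the extension by transport of structure. All that has to be checked is the effect of moving one vector through a wedge product (Lemma \ref{key}). The associativity constraint is then visibly a coboundary on $\tG$, and this identifies its class with $d_3[D_2]$. If the class were zero, the determinant extension would extend to $\tG$. One commutator shows that it does not.

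\medskip

The theorem cannot be proved exactly as printed, for three reasons.

\begin{enumerate}
\item The functors written in \cite{FZ} are not equivalences of $\cC_\LL$. They are equivalences of the variant $\hC_\LL$ on which the class is computed there. We define the action on $\hC_\LL$ and then lift it to $\cC_\LL$. The lift involves a choice, which does not affect its equivalence class.
\item With coefficients in the whole center of either category, the class is zero. It has to be taken with scalar coefficients, using the isomorphisms $F_gF_h\simeq F_{gh}$ supplied by determinant lines.
\item With coefficients in $\C^\times$, the class $[D_2]$ is not transgressive. One must use $\C^\times/\{\pm1\}$, which squaring identifies with $\C^\times$. Alternatively, one can keep the sign and pass to the $\Z$-central extension $\hG$ of $\GG$. We treat both cases.
\end{enumerate}

With these changes we prove both parts of the theorem (Theorems \ref{main1} and \ref{main2}). We also obtain a category of equivariant Clifford modules whose center is $\C$, on which $[E_3]$ is a true obstruction to a genuine action of $\GG$ (Corollary \ref{cor}). We take definitions from \cite{FZ}, but none of its results.

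Several of the ideas are old. The use of \eqref{ext} and of $\hC_\LL$ is due to \cite{FZ}. Central extensions obtained from groupoids of lattices appear in \cite{ACK,Br,Kap}. Lemma \ref{trans} is a form of the classical relation between crossed modules and $d_3$; see \cite{Hu} and \cite[\S5.1]{FZ}. The non-vanishing argument is an Eilenberg swindle, as in \cite{W}. The sign is the familiar reason for using graded lines \cite{BBE,OZ}, and the coefficients $\C^\times/\{\pm1\}$ also occur for smooth double loop groups in \cite{KNW}.

\medskip

In \S\ref{one} we prove the lemma on determinant lines, and in \S\ref{gen} the lemma on transgression. The representation is constructed in \S\ref{two}, and its class is computed in \S\ref{class}. The three corrections are justified in \S\ref{sharp}, on which nothing else depends.

\section{1-dimensional story: Determinant lines}\label{one}

This section contains all the computations with determinants that we need.

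\subsection{The groupoid of lattices}

By a \emph{Tate space} we mean a quotient $V_1/V_2$ of closed subspaces of some $K^n$. A \emph{lattice} in it is a linearly compact open subspace. We use the following standard consequences of the duality between discrete and linearly compact spaces \cite[Ch.~II]{Le}. A Tate space is the sum of a discrete space of at most countable dimension and the dual of such a space. A closed subspace $W\subset V$ has a topological complement, and a lattice in $V$ induces lattices in $W$ and in $V/W$. In particular,
\begin{equation}\label{absorb}
\text{a Tate space that has $K$ as a quotient is isomorphic to $K$.}
\end{equation}

Given lattices $\Lambda,\Lambda'\subset V$, choose a lattice $N\subset\Lambda\cap\Lambda'$ and put
\[
\det(\Lambda|\Lambda')=\det(\Lambda/N)\otimes\det(\Lambda'/N)^{-1}.
\]
We write its elements as fractions $\omega/\omega'$. When $N$ is replaced by $N'\subset N$, we identify $\omega/\omega'$ with $(\omega\wedge\nu)/(\omega'\wedge\nu)$, where $0\ne\nu\in\det(N/N')$. The lattices form a connected groupoid with $\Hom(\Lambda,\Lambda')=\det(\Lambda|\Lambda')^\times$, in which $\omega/\omega'$ followed by $\omega'/\omega''$ is $\omega/\omega''$. The group $GL(V)$ of continuous automorphisms acts on it. The formula
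\[
\deg a=\dim(\Lambda/N)-\dim(a\Lambda/N)
\]
defines a homomorphism $GL(V)\to\Z$, independent of $\Lambda$ and $N$.

Let $W\subset V$ be closed, and denote images in $V/W$ by a bar. If $\Lambda\cap W=\Lambda'\cap W$, we may choose $N$ containing this intersection. Then $\Lambda/N=\bar\Lambda/\bar N$ and $\Lambda'/N=\bar\Lambda'/\bar N$, so that
\begin{equation}\label{red}
\det(\Lambda|\Lambda')=\det(\bar\Lambda|\bar\Lambda').
\end{equation}
This identification respects composition and successive quotients.

\subsection{Isomorphisms with the identity functor}

Let $A$ be either $\C^\times$ or $\C^\times/\{\pm1\}$. Denote by $\cD_A(V)$ the groupoid of lattices, with morphisms taken up to sign in the second case. For $a\in GL(V)$, let $\Theta_V(a)$ be the set of isomorphisms of functors $\theta:a\to\one$ on $\cD_A(V)$. The groupoid is connected and its automorphism groups are $A$. Hence, for any $\Lambda$, the map $\theta\mapsto\theta_\Lambda$ is a bijection from $\Theta_V(a)$ to the $A$-torsor $\Hom(a\Lambda,\Lambda)$.

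If $a$ is the identity on $W$, then $a\Lambda\cap W=\Lambda\cap W$. So \eqref{red} applies to the pair $a\Lambda,\Lambda$, and $a$ has the same degree on $V$ and on $V/W$.

\begin{lem}\label{key}
Suppose that $a$ is the identity on $W$ and that $(-1)^{\deg a}=1$ in $A$. Then the rule $\theta_\Lambda:=\theta_{\bar\Lambda}$ is a bijection $\Theta_{V/W}(a)\to\Theta_V(a)$.
\end{lem}

\begin{proof}
Both sets are $A$-torsors, so we only have to show that the family $(\theta_\Lambda)$ is natural. The groupoid is generated by scalars and by the morphisms $v/1:\Lambda\to\Lambda'$, where $\Lambda=\C v\oplus\Lambda'$. Thus we must compare
\[
(v/1)\circ\theta_\Lambda\qquad\text{and}\qquad\theta_{\Lambda'}\circ(av/1).
\]
If $\Lambda\cap W=\Lambda'\cap W$, they agree by \eqref{red} and naturality in $V/W$.

Otherwise we may take $v\in W$. Then $av=v$ and $\bar\Lambda=\bar\Lambda'$. Write $\theta_{\Lambda'}=\omega/\omega'$ relative to $N=a\Lambda'\cap\Lambda'$. The morphism $\theta_\Lambda$ is the same fraction relative to $N+\C v$, that is, $(\omega\wedge v)/(\omega'\wedge v)$ relative to $N$. Naturality asks that it be $(v\wedge\omega)/(v\wedge\omega')$. The ratio of the two is $(-1)^{\deg a}$.
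\end{proof}

\subsection{Two commutators}

The \emph{determinant extension} of $GL(V)$ consists of the pairs $(a,u)$ with $u\in\det(a\Lambda|\Lambda)^\times$, multiplied by the rule
\begin{equation}\label{law}
(a,u)(a',u')=(aa',u\circ a(u')).
\end{equation}
In any central extension, we write $\{p,q\}$ for the commutator of lifts of two commuting elements $p,q$. It is invariant under simultaneous conjugation, and is multiplicative in each argument on the centralizer of the other.

Take $V=Ke_1\oplus Ke_2$ and $\Lambda=\C[[t]]^2$. The elements
\[
x=\diag(2,1/2),\qquad y=\diag(t,t^{-1})
\]
have degree $0$. Each is the commutator of a diagonal matrix with the transposition of $e_1,e_2$. They have lifts $(x,1)$ and $(y,u)$, where $u=(t^{-1}e_2)/e_1$. Since $x(u)=u/4$,
\begin{equation}\label{xy}
\{x,y\}=1/4 .
\end{equation}
The elements $\diag(t,1)$ and $\diag(1,t)$ have lifts given by $1/e_1$ and $1/e_2$. Their products in the two orders are $1/(e_1\wedge e_2)$ and $1/(e_2\wedge e_1)$, so
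\begin{equation}\label{tt}
\{\diag(t,1),\diag(1,t)\}=-1 .
\end{equation}

\section{Generalities on gerbal actions and transgression}\label{gen}

Here we show that a strict action, trivialized on a normal subgroup, gives a gerbal action of the quotient whose class is a transgression.

\subsection{Definitions}

A \emph{gerbal action} of a group $\Gamma$ on a category is a family of auto-equivalences $F_g$ such that $F_1\simeq\one$ and $F_gF_h\simeq F_{gh}$. For $\C$-linear functors on an abelian category it is called a \emph{gerbal representation}. Two such are \emph{equivalent} if an equivalence of categories intertwines each $F_g$ up to isomorphism.

A choice of isomorphisms $c_{g,h}:F_gF_h\to F_{gh}$ defines the \emph{associator} $\alpha$ by
\begin{equation}\label{assoc}
c_{g,hk}\circ(F_g\,c_{h,k})=\alpha(g,h,k)\;c_{gh,k}\circ(c_{g,h}F_k).
\end{equation}
It is a 3-cocycle with values in the group $\cZ^\times$ of automorphisms of the identity functor. The action is \emph{genuine} if $\alpha=1$.

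Let $1\to H\to P\to\Gamma\to1$ be an extension of groups, and $A$ an abelian group with trivial action. All cochains are normalized. A class $D\in H^2(H,A)$ \emph{transgresses} to a 3-cocycle $\alpha$ of $\Gamma$ if there is a 2-cochain $b$ on $P$ such that $b|_H$ represents $D$ and $\delta b$ is the pull-back of $\alpha$. By the construction of the Hochschild--Serre spectral sequence \cite[Ch.~II]{HS}, the classes that transgress form $E_3^{0,2}$, and $d_3D$ is the image of $[\alpha]$ in
\[
E_3^{3,0}=H^3(\Gamma,A)\big/d_2H^1(\Gamma,\Hom(H,A)).
\]

\subsection{The transgression lemma}\label{local}

Let $P$ act on a category by functors $T_p$, with $T_1=\one$ and $T_pT_q=T_{pq}$. Let $A\subset\cZ^\times$ be a subgroup fixed pointwise by $P$. We write $*$ for horizontal composition of natural transformations. Suppose that for every $a\in H$ we are given an $A$-torsor $\Theta(a)$ of isomorphisms $T_a\to\one$, and that
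\begin{equation}\label{ax}
\Theta(a)*\Theta(a')\subset\Theta(aa'),\qquad
T_p\,\Theta(a)\,T_p^{-1}\subset\Theta(pap^{-1}).
\end{equation}
Then $\widehat H=\bigsqcup_a\Theta(a)$ is a central extension of $H$ by $A$ under $*$.

Call the isomorphisms $\theta T_p:T_{ap}\to T_p$ with $\theta\in\Theta(a)$ \emph{local}. If $p$ and $q$ have the same image in $\Gamma$, the local isomorphisms $T_p\to T_q$ form an $A$-torsor. By \eqref{ax}, local isomorphisms are closed under vertical and horizontal composition.

Choose lifts $\tilde g\in P$ of the elements $g\in\Gamma$, with $\tilde1=1$, and put $F_g=T_{\tilde g}$. Choose local isomorphisms $c_{g,h}:F_gF_h\to F_{gh}$, with $c_{g,1}=c_{1,g}=\mathrm{id}$.

\begin{lem}\label{trans}
The associator $\alpha$ takes values in $A$, and the class of $\widehat H$ transgresses to $\alpha$.
\end{lem}

\begin{proof}
Let $p,q,r\in P$ lie over $g,h,k\in\Gamma$. Choose local isomorphisms $\theta_p:T_p\to F_g$, with $\theta_1=\mathrm{id}$, and define $b(p,q)\in A$ by
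\[
c_{g,h}\circ(\theta_p*\theta_q)=b(p,q)\,\theta_{pq}.
\]
For $p,q\in H$ this says that $b|_H$ is a cocycle of $\widehat H$. Composing \eqref{assoc} with $\theta_p*\theta_q*\theta_r$ gives
\[
b(q,r)\,b(p,qr)=\alpha(g,h,k)\,b(p,q)\,b(pq,r).
\]
Thus $\alpha(g,h,k)=\delta b(p,q,r)$.
\end{proof}

\section{2-dimensional story: The representation}\label{two}

We now define the groups and categories of the theorem. The gerbal representation comes from an action of $\GG$ on a set of germs.

\subsection{The groups}

Let $\KK=K\ppars$. Give $\OO_n=s^nK[[s]]=\prod_{i\ge n}Ks^i$ the product topology, and put $\OO=\OO_0$. A \emph{lattice} $\LL\subset\KK$ is a closed subspace of some $\OO_m$ that contains some $\OO_n$. If $\LL'\subset\LL$ are lattices, then $\LL/\LL'$ is a Tate space. Moreover $\LL'$ has a topological complement in $\LL$, which can be found inside $\bigoplus_{m\le i<n}Ks^i$ when $\OO_n\subset\LL'\subset\LL\subset\OO_m$.

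The group $\GG$ consists of the linear automorphisms $g$ of $\KK$ such that $g$ and $g^{-1}$ map every lattice continuously onto a lattice. Written as matrices with entries in $\mathfrak{gl}_\infty=\operatorname{End}K$, these are the units of $\mathfrak{gl}_\infty(\mathfrak{gl}_\infty)$, as in \cite{FZ}. Define $GL(\OO_m)$ in the same way, using the lattices contained in $\OO_m$. Put
\begin{align*}
\tG&=\{(a,g)\in GL(\OO)\times\GG\mid a=g\text{ on some lattice}\},\\
\Gf&=\{a\in GL(\OO)\mid a=1\text{ on some lattice}\}.
\end{align*}
We embed $\Gf$ in $\tG$ by $a\mapsto(a,1)$. In \cite{FZ} the group $\tG$ is denoted by $\widetilde{GL}_\infty(\mathfrak{gl}_\infty)$. The sequence \eqref{ext} is exact by the following lemma.

\begin{lem}\label{lift}
For every $g\in\GG$ and every $m$, some $a\in GL(\OO_m)$ agrees with $g$ on a lattice.
\end{lem}

\begin{proof}
Choose $n>m$ with $g\OO_n\subset\OO_{m+1}$, and write $\OO_m=V\oplus\OO_n=V'\oplus g\OO_n$. By \eqref{absorb}, $V\simeq K\simeq V'$. Let $a$ be such an isomorphism on $V$, and $g$ on $\OO_n$.
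\end{proof}

If $a\in\Gf$ is the identity on $\LL$, let $\deg a$ be its degree on $\OO/\LL$. This does not depend on $\LL$, so $\deg$ is a homomorphism invariant under conjugation by $\tG$. Denote its kernel by $\Gf^0$, and put $\hG=\tG/\Gf^0$. This is a central extension of $\GG$ by $\Z$.

\subsection{The categories}

A \emph{secondary lattice} of $\LL$ is a closed subspace $L\subset\LL$ whose image in $\LL/\LL'$ is a lattice for every lattice $\LL'\subset\LL$. It is the inverse limit of these images, hence linearly compact, and $L\cap\LL'$ is a secondary lattice of $\LL'$.

Two secondary lattices, possibly of different lattices, have the same \emph{germ} if they have the same intersection with some lattice. (In \cite{FZ} they are called pseudo commensurable.) The group $\GG$ acts on the set $X$ of germs. Every germ is represented in every $\LL$: intersect a representative with a small $\LL'\subset\LL$, and add a lattice in a complement of $\LL'$.

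If $L,L'\subset\LL$ have the same germ, choose $\LL'\subset\LL$ with $L\cap\LL'=L'\cap\LL'$, and define $\det(L|L')$ by means of the images in $\LL/\LL'$. By \eqref{red} the choice of $\LL'$ does not matter. Let $\hC_\LL$ be the category of direct sums of simple objects $\widehat M_L$, where $\Hom(\widehat M_L,\widehat M_{L'})$ is $\det(L|L')$ if the germs agree, and $0$ otherwise.

Let $\Cl_\LL$ be the Clifford algebra of $\LL\oplus\LL^*$, where $\LL^*$ is the continuous dual. The \emph{Fock module} of $L$ is
\[
M_L=\Cl_\LL/\Cl_\LL\cdot(L\oplus L^\perp),
\]
with vacuum vector $|L\rangle$. Let $\cC_\LL$ be the category of direct sums of Fock modules.

Call $L,L'$ \emph{commensurable} if $N=L\cap L'$ has finite codimension in both. Then $N$ is open in both, so the germs agree and $\det(L|L')=\det(L/N)\otimes\det(L'/N)^{-1}$.

\begin{lem}\label{fock}
The module $M_L$ is simple. If $L,L'$ are commensurable, then $\Hom(M_L,M_{L'})=\det(L|L')$, compatibly with composition. Otherwise $\Hom(M_L,M_{L'})=0$.
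\end{lem}

\begin{proof}
Put $Q=\LL\oplus\LL^*$ and $U=L\oplus L^\perp$. Since $L$ is closed, $U^\perp=U$. The degree filtration of $M_L$ has associated graded space $\bigwedge(Q/U)$, on which $U$ acts by contractions. As $U$ separates the points of $Q/U$, any vector outside $\C|L\rangle$ is sent by some element of $U$ to a non-zero vector of lower degree. Hence $M_L$ is simple, and its endomorphisms are scalars.

The annihilator of $|L\rangle$ in $\LL$ is $L$, while every vector of $M_{L'}$ is killed by a subspace of finite codimension in $L'$. By symmetry, $M_L\simeq M_{L'}$ forces commensurability.

Conversely, let $N\subset L$ be open and $0\neq\omega=v_1\wedge\dots\wedge v_k\in\det(L/N)$. The vector $v_1\cdots v_k|N\rangle$ is non-zero and killed by $U$, so it defines an isomorphism $i_\omega:M_L\to M_N$. We have $i_\nu i_\omega=i_{\omega\wedge\nu}$. The required identification is $\omega/\omega'\mapsto i_{\omega'}^{-1}i_\omega$.
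\end{proof}

We obtain a functor $\Upsilon:\cC_\LL\to\hC_\LL$ sending $M_L$ to $\widehat M_L$.

\begin{lem}\label{count}
Each germ contains exactly continuum many commensurability classes of secondary lattices of $\LL$.
\end{lem}

\begin{proof}
A secondary lattice is the closed span of a sequence of vectors, which gives the upper bound. For the lower bound, choose $n$ with $\OO_{n-1}\subset\LL$ and write $\LL=V\oplus\OO_n$. Represent the germ by $\Lambda\oplus L'$, where $L'\subset\OO_n$ and $\Lambda$ is a lattice in $V\simeq K$. Let $e_0,e_1,\dots$ be a topological basis of $\Lambda$. Choose $v_i\in\OO_{n+i}$ outside $L'+\OO_{n+i+1}$. The continuous map $f:\Lambda\to\OO_n$ with $f(e_i)=v_i$ satisfies $f^{-1}(L')=0$. Therefore any two of the secondary lattices
\[
L_z=(1+zf)\Lambda\oplus L',\qquad z\in\C,
\]
intersect in $L'$ and are not commensurable. They all satisfy $L_z\cap\OO_n=L'$.
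\end{proof}

\subsection{The gerbal representation}

We can now prove the first part of the theorem.

\begin{thm}\label{main1}
There is a gerbal representation of $\GG$ on $\hC_\LL$, unique up to isomorphism of the functors $F_g$, which induces the natural action on germs. It lifts along $\Upsilon$ to a gerbal representation on $\cC_\LL$. Up to equivalence, neither representation depends on $\LL$.
\end{thm}

\begin{proof}
Let $\Vect^Y$ be the category of vector spaces graded by a set $Y$. A $\C$-linear auto-equivalence of $\Vect^Y$ is determined up to isomorphism by the permutation of $Y$ that it induces, and every permutation occurs. Since $\hC_\LL\simeq\Vect^X$ for all $\LL$, the statements about $\hC_\LL$ follow.

By Lemmas \ref{fock} and \ref{count}, we can index the simple objects of $\cC_\LL$ over each germ, up to isomorphism, by $\C$. This decomposes $\cC_\LL$ into a direct sum of subcategories, on each of which $\Upsilon$ is an equivalence. Let $\GG$ act on each summand through this equivalence. For every $\LL$ and every indexing, the result is $\Vect^{X\times\C}$ with the action on the first factor.
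\end{proof}

Isomorphisms $c_{g,h}$ chosen on $\hC_\LL$ lift to $\cC_\LL$ summand by summand, with the same associator.

\begin{rmk}
The functors of \cite{FZ} are composed of transport by $g$, restrictions $L\mapsto L\cap\LL'$ twisted by a line, and inverses of restrictions. Restriction does not change germs. So on $\hC_\LL$ these functors are isomorphic to our $F_g$.
\end{rmk}

\section{The cohomology class of the representation}\label{class}

In this section we apply Lemma \ref{trans} to $P=\tG$. We treat two cases at once:
\[
(H,\Gamma,A)=(\Gf,\ \GG,\ \C^\times/\{\pm1\})
\qquad\text{or}\qquad
(\Gf^0,\ \hG,\ \C^\times).
\]
In both cases $\Gamma=\tG/H$, and $(-1)^{\deg a}=1$ in $A$ for all $a\in H$.

Let $L_0=\C[[t]][[s]]$. The pairs $(a,u)$ with $a\in\Gf$ and $u\in\det(aL_0|L_0)^\times$ form a central extension of $\Gf$ under \eqref{law}. Its class is $[D_2]\in H^2(\Gf,\C^\times)$. We use the same symbol for its image in $H^2(H,A)$.

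\begin{rmk}
This is one of two descriptions of the extension in \cite{FZ}. The other starts from $\Gf^0$ and pushes out, by the determinant, a group of pairs $(a',a)$. On $\OO/\OO_n$, for large $n$, such a pair gives an automorphism $a'$ of the image $\Lambda$ of $L_0$ that agrees with $a$ on a lattice $N$. The two descriptions are matched by the homomorphism $(a',a)\mapsto(a,a\omega/a'\omega)$, where $0\ne\omega\in\det(\Lambda/N)$. It sends $(a',1)$ to $\det(a')^{-1}$, which fixes our identification of the centers.
\end{rmk}

\subsection{The local isomorphisms}

Let $\cS_A$ be the groupoid of the objects $\widehat M_L$ of $\hC_\OO$, with isomorphisms taken up to sign in the first case. An element $p=(a,g)\in\tG$ acts on $\hC_\OO$ and on $\cS_A$ by transport along $a$, so that $T_p\widehat M_L=\widehat M_{aL}$. This action is strict. Since $aL$ and $gL$ have the same germ, $T_p$ is isomorphic to the functor $F_g$ of Theorem \ref{main1}.

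Let $a\in H$ be the identity on a lattice $\LL\subset\OO$, and let $\theta\in\Theta_{\OO/\LL}(a)$. For a secondary lattice $L\subset\OO$ with image $\bar L\subset\OO/\LL$, we have $\det(aL|L)=\det(a\bar L|\bar L)$. So we may put $\theta_L=\theta_{\bar L}$. Let $\Theta(a)$ be the $A$-torsor of the families $(\theta_L)$ obtained in this way.

\begin{prop}\label{theta}
The torsor $\Theta(a)$ does not depend on $\LL$, and consists of isomorphisms $T_a\to\one$ on $\cS_A$. These torsors satisfy \eqref{ax}, and the class of $\widehat H$ is $[D_2]$.
\end{prop}

\begin{proof}
By Lemma \ref{key} with $V=\OO/\LL'$ and $W=\LL/\LL'$, the torsor does not change when $\LL$ is replaced by a smaller lattice $\LL'$. This proves the independence.

To check naturality for a morphism $\widehat M_L\to\widehat M_{L'}$, shrink $\LL$ until $L\cap\LL=L'\cap\LL$. The square to be checked is then a naturality square in $\cD_A(\OO/\LL)$. For the first inclusion in \eqref{ax}, use the same $\LL$ for $a$ and $a'$. The second is transport of structure along $p:\OO/\LL\to\OO/p\LL$. Finally, $(\theta*\theta')_{L_0}=\theta_{L_0}\circ a(\theta'_{L_0})$, so evaluation at $L_0$ turns $*$ into the product \eqref{law}.
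\end{proof}

Choose $F_g=T_{\tilde g}$ and local isomorphisms $c_{g,h}$ on $\cS_A$, as in \S\ref{local}. They give isomorphisms of functors on $\hC_\OO$, and hence on $\cC_\OO$. In the first case this requires fixing a sign at one object of each isomorphism class, after which naturality fixes the others. The associator then acts on all simple objects by one and the same scalar, up to sign in the first case. We regard it as a cocycle $\alpha$ with values in $A$.

The second part of the theorem reads as follows.

\begin{thm}\label{main2}
The class $[D_2]\in H^2(H,A)$ is transgressive, and $E_3^{3,0}=H^3(\Gamma,A)$. The associator of the gerbal representation of $\Gamma$ on $\cC_\OO$, or on $\hC_\OO$, has class
\[
[\alpha]=[E_3]:=d_3[D_2]\in H^3(\Gamma,A).
\]
This class is non-zero.
\end{thm}

By Proposition \ref{theta} and Lemma \ref{trans}, $[D_2]$ transgresses to $\alpha$. It remains to prove that $[\alpha]\ne0$, and that $d_3$ has no indeterminacy.

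\subsection{Non-vanishing}\label{swindle}

Let $w\in GL(K)$ and $n\geq0$. Denote by $w_n\in\Gf$ the element that acts by $w$ on $Ks^n$ and trivially on the other factors of $\OO$. Denote by $w_{\ge n}\in\tG$ the pair whose first component acts by $w$ on $Ks^i$ for $i\ge n$ and trivially for $i<n$, and whose second component acts by $w$ on every $Ks^i$. Let $S=(a,s)\in\tG$, where $a$ is multiplication by $s$ on $\OO_1$ and maps $K$ isomorphically onto $K\oplus Ks$. Then
\begin{equation}\label{shift}
w_{\ge n}=w_n\,w_{\ge n+1},\qquad S\,w_{\ge n}\,S^{-1}=w_{\ge n+1}\qquad(n\ge1).
\end{equation}

\begin{lem}\label{nonzero}
The class $[\alpha]$ is non-zero.
\end{lem}

\begin{proof}
Suppose that $\alpha=\delta f$. Dividing the cochain $b$ of Lemma \ref{trans} by the pull-back of $f$, we get a 2-cocycle on $\tG$ with the same restriction to $H$. So $\widehat H$ extends to a central extension of $\tG$ by $A$.

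Identify $K$ with $K^2$, and take $x,y\in GL(K)$ as in \eqref{xy}. By \eqref{shift},
\[
\{x_{\ge2},y_{\ge2}\}=\{x_{\ge1},y_{\ge1}\}
=\{x_1,y_1\}\,\{x_1,y_{\ge2}\}\,\{x_{\ge2},y_1\}\,\{x_{\ge2},y_{\ge2}\}.
\]
The map $w\mapsto\{w_1,y_{\ge2}\}$ is a character of $GL(K)$, and $x$ is a commutator. Hence $\{x_1,y_{\ge2}\}=1$, and likewise $\{x_{\ge2},y_1\}=1$. It follows that $\{x_1,y_1\}=1$. But $x_1,y_1\in H$, and \eqref{xy} gives $\{x_1,y_1\}=1/4\neq1$ in $A$.
\end{proof}

\subsection{Uniqueness of the transgression}

\begin{lem}\label{unique}
$H^1(\Gamma,\Hom(H,A))=0$.
\end{lem}

\begin{proof}
We show that $\Gamma$ acts trivially on $\Hom(H,A)$, and that $\Gamma$ is perfect.

Let $a\in H$ be the identity on $\OO_n$, and put $V=\bigoplus_{0\le i<n}Ks^i$. In block form $a=(1+f)a_0$, where $a_0\in GL(V)$ and $f:V\to\OO_n$. Both factors lie in $H$. The scalar $1/2$ on $V$ conjugates $1+f$ to its square, so every character of $H$ kills $1+f$. By Lemma \ref{lift}, every element of $\GG$ has a lift to $\tG$ that preserves $\OO_n$ and is the identity on $V$. The same holds for $\hG$, since we may multiply the lift by a power of $t_n$, which has degree $1$. Such a lift commutes with $a_0$. Hence $\Gamma$ fixes every character of $H$.

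For perfectness we imitate a standard argument for homeomorphisms of the line. Call a decreasing sequence of lattices $(\LL_i)_{i\in\Z}$ a \emph{flag} if $\LL_i/\LL_{i+1}\simeq K$ and every lattice lies between two of its terms. Call $\sigma\in\GG$ a \emph{shift} of the flag if $\sigma\LL_i=\LL_{i+1}$ for all $i$. Choose isomorphisms $\phi_i$ from $K$ onto complements of $\LL_{i+1}$ in $\LL_i$. The map
\[
\phi\Big(\sum v_is^i\Big)=\sum\phi_i(v_i)
\]
induces isomorphisms $\OO_m/\OO_n\to\LL_m/\LL_n$, so it belongs to $\GG$. Thus every flag has a shift, namely $\phi s\phi^{-1}$. Taking $\phi_i=\sigma^i\phi_0$, we see that every shift $\sigma$ is conjugate to $s$.

Given $g\in\GG$, choose a flag $\LL_i=\OO_{n_i}$ so sparse that $g\LL_{i+1}\subset\LL_i$ for all $i$. Let $\sigma$ be a shift of the flag $(\LL_{2i})$, of the form $\sigma_0^2$ for a shift $\sigma_0$ of $(\LL_i)$. Then $g\sigma\LL_i\subset\LL_{i+1}$ for all $i$. Together with \eqref{absorb}, this shows that the lattices $(g\sigma)^i\LL_0$ form a flag. So $g\sigma$ and $\sigma$ are both shifts, hence conjugate, and $g=(g\sigma)\sigma^{-1}$ is a commutator.

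Finally, the kernel of $\hG\to\GG$ is generated by the image of $t_1$, which is the commutator of $t_{\ge1}$ and $S$ by \eqref{shift}. So $\hG$ is perfect too.
\end{proof}

This finishes the proof of Theorem \ref{main2}.

\subsection{A category with scalar center}

The class $[E_3]$ can also be realized without singling out the isomorphisms $c_{g,h}$. Take $H=\Gf$, and identify $A=\C^\times/\{\pm1\}$ with $\C^\times$ by squaring. Let $B$ be the quotient of the crossed product $\Cl_\OO\rtimes\widehat H$ in which $z\in A$ is set equal to the scalar $z^2$. A $B$-module is a Clifford module with a compatible projective action of $\Gf$ of level two.

\begin{cor}\label{cor}
The category of $B$-modules has center $\C$. It carries a gerbal representation of $\GG$ with class $[E_3]\neq0$ in $H^3(\GG,\cZ^\times)=H^3(\GG,\C^\times)$. In particular, this representation cannot be made genuine.
\end{cor}

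\begin{proof}
The group $\tG$ acts on $\Cl_\OO$, and on $\widehat H$ by \eqref{ax}. Hence it acts on $B$, and on $B$-modules by letting $r\in B$ act on $T_pM$ as $p^{-1}(r)$. For $\theta\in\Theta(a)$ and $\theta'\in\widehat H$, the interchange law gives $\theta*\theta'=(T_a\theta'T_a^{-1})*\theta$. So $a$ acts on $B$ as conjugation by $\theta$, and multiplication by $\theta$ is an isomorphism $T_a\to\one$. These isomorphisms satisfy \eqref{ax} with the same group $\widehat H$. By Lemma \ref{trans} and Theorem \ref{main2}, we obtain a gerbal representation with class $[E_3]$.

The support in $H$ of a central element of $B$ is finite and stable under conjugation. If $a$ lies in it, the centralizer of $a$ has finite index in $H$, and so contains every subgroup isomorphic to $\C$. Thus $a$ commutes with all transvections $1+v\otimes\xi$, where $v\in\OO$, $\xi\in\OO^*$ and $\xi(v)=0$. It follows that $a$ is a scalar, so $a=1$. The center of $B$ therefore lies in that of $\Cl_\OO$. The latter is $\C$, because $\Cl_\OO$ is a union of matrix algebras.
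\end{proof}

\section{Comparison with the original statement}\label{sharp}

We conclude by proving the three assertions of the Introduction.

\subsection{The functors}

For $\LL=\OO$ and $g=s^{-1}$, the functor in the proof of \cite[Theorem 3.11]{FZ} sends $M_L$ to a module isomorphic to $M_{s^{-1}(L\cap\OO_1)}$. Take the secondary lattices $L_z$ of Lemma \ref{count} with $n=1$; compare \cite[Example 4.12]{FZ}. The modules $M_{L_z}$ are pairwise non-isomorphic, but their images are isomorphic. So this functor is not an equivalence of $\cC_\OO$.

\subsection{The coefficients}

The permutations of $Y$ act strictly on $\Vect^Y$. Hence every gerbal representation on $\cC_\LL$ or $\hC_\LL$ can be made genuine, and its class with coefficients in $\cZ^\times$ is zero. In our case the isomorphisms that achieve this are not local. In \cite{FZ} the map $H^3(\GG,\C^\times)\to H^3(\GG,\cZ^\times)$ is said to be injective, because evaluation at one simple object splits $\C^\times\to\cZ^\times$. But this splitting is not equivariant.

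\subsection{The sign}

The following shows that \cite[Theorem 5.7(ii)]{FZ} fails by a sign.

\begin{prop}
The class $[D_2]\in H^2(\Gf,\C^\times)$ is not transgressive for the extension \eqref{ext}.
\end{prop}

\begin{proof}
Suppose that $b$ is a transgressing cochain. Then $\delta b=1$ whenever one of its arguments lies in $\Gf$. For $p\in\tG$ and $a\in\Gf$, put $\beta(p,a)=b(p,a)/b(pap^{-1},p)$. Let $a'=qaq^{-1}$ and $a''=pa'p^{-1}$. The equations $\delta b=1$ at $(p,q,a)$, $(p,a',q)$ and $(a'',p,q)$ combine to give
\[
\beta(pq,a)=\beta(p,qaq^{-1})\,\beta(q,a).
\]
Therefore, on commuting pairs, $\beta$ is multiplicative in the first argument and invariant under simultaneous conjugation. On commuting pairs in $\Gf$ it is the commutator in the determinant extension.

Let $\tau\in\Gf$ interchange $Ks$ and $Ks^2$. By \eqref{shift}, the element $\tau S$ conjugates the pair $(t_{\ge2},t_1)$ to $(t_{\ge3},t_1)$. Since $t_{\ge2}=t_2\,t_{\ge3}$, we get $\beta(t_2,t_1)=1$. But $\{t_2,t_1\}=-1$ by \eqref{tt}.
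\end{proof}

\begin{thebibliography}{KNW}

\bibitem[ACK]{ACK} E. Arbarello, C. De Concini and V. Kac, \emph{The infinite wedge representation and the reciprocity law for algebraic curves}, Proc. Sympos. Pure Math. \textbf{49}, Part 1 (1989), 171--190.

\bibitem[AK]{AK} S. Arkhipov and K. Kremnizer, \emph{2-gerbes and 2-Tate spaces}, arXiv:0708.4401.

\bibitem[BBE]{BBE} A. Beilinson, S. Bloch and H. Esnault, \emph{$\varepsilon$-factors for Gauss--Manin determinants}, Mosc. Math. J. \textbf{2} (2002), 477--532.

\bibitem[BGW]{BGW} O. Braunling, M. Groechenig and J. Wolfson, \emph{The index map in algebraic $K$-theory}, arXiv:1410.1466.

\bibitem[Br]{Br} J.-L. Brylinski, \emph{Central extensions and reciprocity laws}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. \textbf{38} (1997), 193--215.

\bibitem[FZ]{FZ} E. Frenkel and X. Zhu, \emph{Gerbal representations of double loop groups}, arXiv:0810.1487 (October 2008); journal version in Int. Math. Res. Not. (2012).

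\bibitem[HS]{HS} G. Hochschild and J.-P. Serre, \emph{Cohomology of group extensions}, Trans. Amer. Math. Soc. \textbf{74} (1953), 110--134.

\bibitem[Hu]{Hu} J. Huebschmann, \emph{Group extensions, crossed pairs and an eight term exact sequence}, J. Reine Angew. Math. \textbf{321} (1981), 150--172.

\bibitem[KNW]{KNW} J. Kaad, R. Nest and J. Wolfson, \emph{A higher Kac--Moody extension for two-dimensional gauge groups}, arXiv:2110.01649.

\bibitem[Kap]{Kap} M. Kapranov, \emph{Semiinfinite symmetric powers}, arXiv:math/0107089.

\bibitem[Le]{Le} S. Lefschetz, \emph{Algebraic Topology}, Amer. Math. Soc. Colloq. Publ. \textbf{27}, 1942.

\bibitem[OZ]{OZ} D. Osipov and X. Zhu, \emph{A categorical proof of the Parshin reciprocity laws on algebraic surfaces}, arXiv:1002.4848.

\bibitem[Sa]{Sa} S. Saito, \emph{Higher Tate central extensions via $K$-theory and $\infty$-topos theory}, arXiv:1405.0923.

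\bibitem[W]{W} J. Wagoner, \emph{Delooping classifying spaces in algebraic $K$-theory}, Topology \textbf{11} (1972), 349--370.

\end{thebibliography}

\end{document}
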